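# Derivation of the Gross–Pitaevskii Equation with Rapidly Modulated Interactions and External Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time dependent Gross–Pitaevskii equation is derived for $N$ bosons in external fields that also act on the pair interaction. The coupling in the limit is the instantaneous local scattering length. In the Gross–Pitaevskii scaling the interaction may be modulated with any frequency $\omega\le N^\gamma$, $\gamma<2$, and the external potential needs no regularity in time. For periodic modulation the depletion is asymptotic to an explicit multiple of $\sqrt\omega/N$. Hence the rate is optimal, and no power rate holds at $\gamma=2$. For softer scalings the time dependence of the interaction is arbitrary.

## 1 Introduction

Consider $N$ bosons in $\mathbb R^3$ whose symmetric wave function solves
$$i\partial_t\Psi_t=H_t\Psi_t,\qquad H_t=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{j<k}v_t(x_j,x_k).\tag{1}$$
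External fields act on such a gas in two ways. They produce the potential $A_t$, and near a Feshbach resonance they change the interaction itself. We therefore take
$$v_t(x,x')=N^{3\beta-1}V_t\Big(\frac{x+x'}2,\,N^\beta(x-x')\Big),\qquad 0<\beta\le1.\tag{2}$$
One expects that a condensate persists and that its wave function solves
$$i\partial_t\varphi_t=\big(-\Delta+A_t+8\pi\mathfrak a_t(x)|\varphi_t|^2\big)\varphi_t,\tag{3}$$
where $\mathfrak a_t(x)/N$ is the scattering length of the interaction frozen at $(t,x)$.

How fast may $V_t$ change? Here is a heuristic answer for $\beta=1$. A modulation with frequency $\omega$ lifts pairs out of the condensate and gives them momenta of order $\sqrt\omega$. The golden rule predicts about $\sqrt\omega$ such pairs per unit time. The lost fraction is then $\sqrt\omega/N$, and (3) should hold up to $\omega\sim N^2$, the inverse duration of a collision. The energy per particle, however, grows by $\omega^{3/2}/N$, which diverges already for $\omega\gg N^{2/3}$. We prove (3), the law for the lost fraction, and the corresponding lower bound on the energy, for all $\omega=N^\gamma$ with $0<\gamma<2$.

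For a static interaction, (3) was derived by Erdős, Schlein and Yau [9]. Pickl [15] included potentials $A_t$ with bounded time derivative and obtained a rate $N^{-\eta}$ for all $0<\beta\le1$. Benedikter, de Oliveira and Schlein [2] gave a quantitative proof in Fock space. The optimal depletion $1/N$ is due to Brennecke and Schlein [4], with a shorter proof by Brennecke and Kroschinsky [3]. Caraci, Oldenburg and Schlein [6] proved a norm approximation. In all these works the interaction does not depend on time, and control of the energy is essential. We know of no earlier derivation of (3) with a time dependent scattering length for $\beta=1$.

Modulation of the scattering length is a standard experimental tool. The resulting emission of fast pairs has been observed, in a stimulated regime, in [8].

## 2 Formulation of the Problem

### 2.1 Fields and interactions

Fix $T,R>0$ and put $\ell=N^{-\beta}$, $\mu=N^{\beta-1}$.

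**Definition 2.1.** Let $V_t(X,y)\ge0$ and $A_t(x)\in\mathbb R$ be measurable and defined for $t\ge0$. The pair $(V,A)$ is *admissible* if $V$ is even in $y$, vanishes for $|y|>R$, and
$$|\partial_X^\alpha V_t|\le C_\alpha,\qquad \|A_t\|_{H^m}\le C_m\qquad\text{for all }\alpha,m.$$
We say that $V$ has *frequency at most* $\omega\ge1$ if $|\partial_t^j\partial_X^\alpha V_t|\le C_{j,\alpha}\omega^j$ for all $j,\alpha$. Here $V$, $A$ and $\omega$ may depend on $N$, but the constants may not.

The coupling in (3) is $8\pi\mathfrak a_t(X)=\int V_t(X,y)f(y)\,dy$, where $(-2\Delta_y+\mu V_t(X,\cdot))f=0$ and $f\to1$ at infinity.

As in [15], let $q_j^\varphi$ be the projector $1-|\varphi\rangle\langle\varphi|$ acting on $x_j$. The *depletion* is
$$\mathcal D(\Psi,\varphi)=\|q_1^\varphi\Psi\|^2 .$$
The reduced one particle density of $\Psi$ differs from $|\varphi\rangle\langle\varphi|$ by at most $2\sqrt{\mathcal D}$ in trace norm. The probability of more than $N^\eta$ initial excitations is
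$$\pi_\eta=\Big\|\mathbb 1\Big(\sum_jq_j^{\varphi_0}>N^\eta\Big)\Psi_0\Big\|^2\le N^{1-\eta}\,\mathcal D(\Psi_0,\varphi_0).$$

### 2.2 Derivation of the Gross–Pitaevskii equation

Throughout, $(V,A)$ is admissible, $\varphi_0$ is a fixed normalized Schwartz function, and $\Psi_0$ is symmetric and normalized.

**Theorem 2.2.** Assume that the solution of (3) is bounded in $L^\infty$ on $[0,T]$, uniformly in $N$. Then the following holds uniformly for $0\le t\le T$.

(a) Let $0<\beta\le1$ and let $V$ have frequency at most $\omega\le N^\gamma$, where $\gamma<2$. For every $\delta>0$ there are $\eta>0$ and $C<\infty$ such that
$$\mathcal D(\Psi_t,\varphi_t)\le C\Big(\frac{\sqrt\omega}N+N^{-2\beta}+N^{\delta-1}\big(1+\|\nabla_1\Psi_0\|^2\big)+\pi_\eta\Big).\tag{4}$$

(b) Let $\beta<1$. Without any condition on the frequency, there are $\eta>0$ and $C<\infty$ such that
$$\mathcal D(\Psi_t,\varphi_t)\le C\big(N^{\beta-1}+N^{-2\beta}+\pi_\eta\big).$$

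(c) Let $\beta=1$ and let $V,A$ be independent of $N$. Assume that $V$ has frequency at most $1$, that $|\partial_tV|\le CV$, and that $\partial_tA$ is bounded in every $H^m$. If $\mathcal D(\Psi_0,\varphi_0)\to0$ and
$$N^{-1}\langle\Psi_0,H_0\Psi_0\rangle\to\mathcal E^{GP}:=\int\big(|\nabla\varphi_0|^2+A_0|\varphi_0|^2+4\pi\mathfrak a_0|\varphi_0|^4\big),$$
then $\mathcal D(\Psi_t,\varphi_t)\to0$.

The first term in (4) is sharp.

**Theorem 2.3.** Let $\beta=1$, $\omega=N^\gamma$ with $0<\gamma<2$, and $V_t=V^0_{\omega t}$. Here $V^0$ is $2\pi$-periodic with frequency at most $1$, and $V^0,A$ are independent of $N$. Write $\mathfrak a_t=\sum_{m\in\mathbb Z}\mathfrak a^{(m)}e^{-im\omega t}$. Let $\varphi^{\rm av}$ solve (3) with coupling $\mathfrak a^{(0)}$ and initial value $\varphi_0$, and assume that it is bounded in $L^\infty$ on $[0,T]$.

Suppose that $\|\nabla_1\Psi_0\|\le C$ and that $\pi_\eta\le C_\eta/N$ for every $\eta>0$, as is the case for $\Psi_0=\varphi_0^{\otimes N}$. Then for $0<t\le T$
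$$\lim_{N\to\infty}\frac N{\sqrt\omega}\,\mathcal D(\Psi_t,\varphi_t)=\Upsilon(t):=8\sqrt2\,\pi\sum_{m\ge1}\sqrt m\int_0^t\!\!\int|\mathfrak a^{(m)}|^2|\varphi^{\rm av}_s|^4\,dx\,ds.\tag{5}$$
If $\Upsilon(t)>0$, there is $c>0$ with $\|\nabla_1\Psi_t\|^2\ge c\,\omega^{3/2}/N$ for large $N$.

**Remark 2.4.**

1. The right side of (4) tends to zero for product states. It also does so for ground states of a harmonically trapped gas, whose expected number of excitations is bounded [5].
2. A profile of frequency at most $N^\gamma$ also has frequency at most $N^2$. By (5), no fixed power rate holds in the latter class.
3. The functional $\alpha$ of [15] contains the energy per particle. In Theorem 2.3 it diverges when $\gamma>2/3$ and $\Upsilon(t)>0$, although (3) remains valid.
4. Compared with [15], the interaction may depend on time and position, and in (a) and (b) the bound on $\dot A_t$ is removed. In exchange, $V$ is bounded, $A$ and $\varphi_0$ are smooth and decaying, and $T$ is finite. Parts (a) and (b) also need better initial condensation. Part (c) allows all data with $\alpha\to0$.
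5. For $\beta=1$, frequencies $\omega\ge N^{2-o(1)}$ are not treated. Formula (5) suggests that a positive fraction is lost at $\omega\sim N^2$, but we do not prove this.

### 2.3 Skeleton of the Proof

(i) In Section 4 we construct a condensate function $\psi_t$ and a pair function $k_t$ that contains the emitted pairs. They approximately solve a coupled system of the type proposed by Köhler and Burnett [13]. There are many emitted pairs, but their density is small because they leave the cloud quickly.

(ii) In Section 5.1 we remove $\psi_t$ and $k_t$ by a Weyl and a Bogoliubov transformation, following [16, 10, 2].

(iii) Sections 5.2 and 5.3 replace the energy estimate. We treat time as an additional coordinate, as in Howland's method [11], and cut off both the number of remaining excitations and the time frequency. High kinetic energies are then controlled by positivity, and low ones by a smoothing estimate of Kato type [12]. The cutoffs cost less than any power of $N$.

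(iv) Section 5.4 returns to $N$ particles and proves (a). Section 6 proves (b) and (c), and Section 7 proves Theorem 2.3.

## 3 Preliminaries

**Notation.** Constants do not depend on $N$, $t$ or $\Psi_0$, and $N$ is large. The symbol $\|\cdot\|$ denotes $L^2$ norms. Kernels are identified with integral operators, so $\|K\|$ is the Hilbert–Schmidt norm. We write $\bar K$ for the conjugate kernel and $K_x=K(x,\cdot)$.

Let $\mathbb B=\{|y|\le R\}$. Close pairs are parametrized by $x=X+\ell y/2$ and $x'=X-\ell y/2$ with $y\in\mathbb B$. For functions of $X$ with values in $\mathbb C$ or $L^2(\mathbb B)$, put $|u|_m=\|u\|_{H^m}+\|\langle X\rangle^mu\|$.

On the bosonic Fock space $\mathcal F$, let $\mathcal N$ be the number operator and $\mathcal K=d\Gamma(-\Delta)$. The symbol $a^\#$ stands for $a$ or $a^*$. For a normalized $n$-particle vector $\xi$,
$$\int\|a^\#(K_x)\xi\|^2dx\le\|K\|^2+n\|K\|_{op}^2,\qquad \Big\|\iint K a_x^*a_{x'}^*\,\xi\Big\|^2\le(n+2)\big(\|K\|^2+n\|K\|_{op}^2\big).\tag{6}$$
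The first bound follows from the commutation relations, and the second from the first by duality. Identities containing $\mathcal K-i\partial_t$ are understood in the interaction picture of $\mathcal K$.

**Lemma 3.1.** On a bounded time interval consider
$$i\partial_t\psi=(-\Delta+U_t+b_t|\psi|^2)\psi+r_t\bar\psi+s_t,\qquad\psi_0=\varphi_0 .$$
Assume that $U,b$ and all their space derivatives are bounded, and that $r,s$ are bounded in every $|\cdot|_m$.

(a) A solution bounded in $L^\infty$ is bounded in every $|\cdot|_m$. It extends with such bounds to a longer interval independent of $N$.

(b) Let $\psi'$ be bounded in every $|\cdot|_m$, with $\psi_0'=\varphi_0$. Suppose it solves the equation up to an error $e$ with $\int|e|_m\,dt\le C_m\varepsilon$, where $\varepsilon\to0$. Then the solution exists and $|\psi-\psi'|_m\le C_m\varepsilon$.

*Proof.* The free group is bounded in $|\cdot|_m$ for bounded times. Moreover $\big||\psi|^2\psi\big|_m\le C\|\psi\|_\infty^2|\psi|_m$, and $|uw|_m\le C|u|_m|w|_m$ for $m\ge2$. Duhamel's formula, Grønwall's lemma and local existence in $|\cdot|_2$ give (a). For (b), apply the same estimates to $\psi-\psi'$, first for $m=2$ with a continuity argument and then for all $m$. ∎

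Thus $\varphi$ is bounded in every $|\cdot|_m$ on $[0,T']$ for some $T'>T$. Until Section 6 we assume the hypotheses of Theorem 2.2(a) and set
$$\eta=\tfrac1{200}\min\{1,\delta,2-\gamma\},\quad n_0=N^\eta,\quad M=n_0^2,\quad\Lambda=N^2M^{-14},\quad\nu=N^2M^{-18}\ge\omega.\tag{7}$$

We regularize the fields on the time scale $1/\nu$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Extend $V,A$ by zero to $t<0$ and put
$$\tilde V_t=\theta(\nu t)V_t,\qquad\tilde A_t=\int\nu\theta'(\nu s)A_{t-s}\,ds,\qquad B_t=\int_0^\infty(1-\theta(\nu s))A_{t-s}\,ds .$$
Then $\partial_tB=A-\tilde A$, $\|B_t\|_{H^m}\le C_m/\nu$ and $\|\partial_t^j\tilde A\|_{H^m}\le C_{j,m}\nu^j$. Furthermore
$$e^{iB}(-\Delta+A-i\partial_t)e^{-iB}=-\Delta+\tilde A+E-i\partial_t,\qquad E=2i\nabla B\cdot\nabla+i\Delta B+|\nabla B|^2.\tag{8}$$

Let $\mathcal G\ge0$ be the operator on $L^2(\mathbb B)$ with kernel $(8\pi|y-y'|)^{-1}$. Define
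$$S=(1+\mu\mathcal G\tilde V)^{-1}=1-\mu\mathcal G\tilde V^{1/2}\big(1+\mu\tilde V^{1/2}\mathcal G\tilde V^{1/2}\big)^{-1}\tilde V^{1/2}.$$
This operator depends on $(t,X)$ and is uniformly bounded. The scattering solution is $S1$, so the coupling belonging to $\tilde V$ is $8\pi\tilde{\mathfrak a}=\int\tilde VS1\,dy$.

**Definition 3.2.** For a function on the time interval $[-2,T']$ we write $u=\mathcal O(\varepsilon)$ if for all $j,m\ge0$
$$\sup_t|\partial_t^ju|_m+\omega^{-1}\int|\partial_t^{j+1}u|_m\,dt\le C_{j,m}\,\nu^j\varepsilon .$$

By the Leibniz rule, orders multiply under products with scalar valued functions. The operators $\nu^{-1}\partial_t$, $\nabla_X$, $\tilde V$ and $S$ preserve the order. For $S$ this follows from $\partial S=-\mu S\mathcal G(\partial\tilde V)S$.

## 4 Microscopic Structure

### 4.1 Pairs emitted by a given source

Let $g_t(X,y)=\mathcal O(1)$ be even in $y\in\mathbb B$ and zero for $t\le0$. Define symmetric kernels
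$$G_t(x,x')=\ell^{-3}g_t(X,y),\qquad k_t=-i\int_0^\infty e^{is(\Delta_x+\Delta_{x'})}G_{t-s}\,ds.\tag{9}$$
Thus $i\partial_tk=-(\Delta_x+\Delta_{x'})k+G$. On close pairs we split $k$ into an instantaneous and a retarded part by writing
$$N^{-1}k=-\mu\mathcal Gg+\mathcal Rg.\tag{10}$$

**Lemma 4.1.**

(a) $\mathcal Rg=\mathcal O(\sqrt\nu/N)$ and $\int|\mathcal Rg|_m\,dt\le C_m\sqrt\omega/N$.

(b) $\|G\|_{op}+\|k\|_{op}\le C$, and $\|k_t\|^2=2N\,\mathrm{Im}\int_0^t\langle\mathcal Rg,g\rangle\,ds\le C\sqrt\omega$.

(c) $\sup_x\|k_x\|^2+\|G\bar k\|^2+\|k\bar k\|^2\le Cn_0$.

(d) $\|\mathbb 1(|\nabla|\le K)k\|^2\le CK$ for $K\ge1$, and $\|w(x)\nabla_xk\|\le CNn_0(\|w\|+\|w\|_\infty)$.

*Proof.* (a) With $r=x-x'$ we have $\Delta_x+\Delta_{x'}=\frac12\Delta_X+2\Delta_r$. Since $i\int_0^\infty e^{2is\Delta_r}ds$ has kernel $(8\pi|r-r'|)^{-1}$,
$$\mathcal Rg_t(X,y)=\frac{-i}N\int_0^\infty\frac{ds}{(8\pi is)^{3/2}}\int_{\mathbb B}e^{i\ell^2|y-y'|^2/8s}\big[e^{is\Delta_X/2}g_{t-s}-g_t\big](X,y')\,dy'.\tag{11}$$
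The bracket is $\mathcal O(\min\{1,\nu s\})$. The $t$-integral of its norm $|\cdot|_m$ is at most $C_m\min\{1,\omega s\}$. Integration over $s$ gives (a).

(b) From $(Gu)(x)=\int g(x-\ell y/2,y)\,u(x-\ell y)\,dy$ we get, for any kernel $K$,
$$\|G\|_{op}\le C,\qquad\|GK\|\le C\sup_x\|K_x\|.\tag{12}$$
As an operator $k_t=-i\int e^{is\Delta}G_{t-s}e^{is\Delta}ds$, so $\|k\|_{op}\le C$. Finally $\partial_t\|k\|^2=2\,\mathrm{Im}\langle k,G\rangle$ and $\langle\mathcal Gg,g\rangle$ is real. Now use (10) and (a).

(c) Let $\hat k(x,p)$ be the Fourier transform in $x'$. Put $b(s,\cdot)=e^{is\Delta}g_{t-s}(\cdot-\ell y/2,y)$, regarded as an $L^2(\mathbb B)$-valued function. Galilei invariance gives
$$\hat k(x,p)=-ie^{-ipx}\int_{\mathbb B}e^{i\ell py}I(x,p)(y)\,dy,\qquad I(x,p)=\int_0^te^{-2isp^2}b(s,x+2sp)\,ds.\tag{13}$$
The functions $\nu^{-j}\partial_s^jb$ are uniformly Schwartz and vanish at $s=t$.

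For $|p|\le1$ we have $|I|\le C$. For $|p|\ge N$, each integration by parts in $s$ gains $(\nu+|p|)/p^2\le2|p|^{-36\eta}$ and leaves a boundary term of size $|p|^{-2}$. Hence $|I|\le C|p|^{-2}$ there.

For the intermediate range write $b(s,z)=\int e^{i\zeta z}\hat b(s,\zeta)\,d\zeta$. For $K\ge1$, $s_0\le t$ and any unit vector $e$,
$$\int_K^{2K}\Big|\int_0^{s_0}e^{-2is(\kappa^2-\kappa\,\zeta\cdot e)}\,\hat b(s,\zeta)\,ds\Big|^2\kappa^2d\kappa\le CKs_0\langle\zeta\rangle^{-8}.\tag{14}$$
If $|\zeta|\le K$, this is Plancherel's theorem, since $\kappa^2-\kappa\,\zeta\cdot e$ has derivative at least $K$. If $|\zeta|>K$, it follows from Cauchy–Schwarz and the decay of $\hat b$.

Fix $x$ and a shell $K\le|p|\le2K$ with $K\le N$, and put $L=n_0^{1/2}$. The region $|x+2sp|>L$ contributes less than any power of $N$. In the complementary region $s\le(|x|+L)/2K$, and $p/|p|$ lies in a cap of area at most $CL^2(|x|+L)^{-2}$. By (14) and Minkowski's inequality in $\zeta$, the shell contributes to $\int|I|^2dp$ at most
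$$CK\cdot\frac{|x|+L}K\cdot\frac{L^2}{(|x|+L)^2}+C\le CL .$$
There are $O(\ln N)$ shells, so $\|k_x\|^2\le Cn_0$.

The bound on $G\bar k$ now follows from (12). The bound on $k\bar k$ follows from
$$i\partial_t(k\bar k)=[-\Delta,k\bar k]+G\bar k-k\bar G .$$

(d) For the first bound apply Plancherel's theorem in $x$ to $I$, and sum (14) over dyadic shells.

For the second, note that $(\nabla_x+\nabla_{x'})k$ is the pair function of the source $\nabla_Xg$, so it obeys (c). It remains to bound $w\nabla_{x'}k$. The estimates above give $\int_{|p|\le N^2}p^2|\hat k(x,p)|^2dp\le CN^2n_0$. The part with $|p|>N^2$ has $L^2$ norm at most
$$N^{-2}\|(\Delta_x+\Delta_{x'})k\|\le N^{-2}(\|\partial_tk\|+\|G\|)\le CN^{1/2},$$
because $\nu^{-1}\partial_tk$ is the pair function of $\nu^{-1}\partial_tg=\mathcal O(1)$. ∎

### 4.2 Choosing the source

**Lemma 4.2.** There are $\psi_t(X)=\mathcal O(1)$ with $\psi_0=\varphi_0$ and $F_t(X,y)=\mathcal O(1)$, even in $y$, such that for the source $g=\tilde VF$
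$$e_1:=\psi(x)\psi(x')+N^{-1}k-F=\mathcal O(N^{-1}),\qquad e_2:=(-\Delta+\tilde A-i\partial_t)\psi+G\bar\psi=\mathcal O(N^{-1}).$$
Here $e_1$ is a function on close pairs, and $e_2=0$ for $t\le0$. Moreover, with $\varepsilon=\ell+\sqrt\nu/N$,
$$F=(S1)\psi^2+\mathcal O(\varepsilon),\qquad|\partial_t\psi|_m\le C_m,\qquad|\psi_t-\varphi_t|_m\le C_m\big(\ell+\sqrt\omega/N\big)\quad(t\ge0).$$

*Proof.* Let $r(X,y)$ and $s(X)$ be $\mathcal O(\varepsilon)$, with $r$ even in $y$ and $s=0$ for $t\le0$. Define $\psi$ and $F$ by
$$i\partial_t\psi=\big(-\Delta+\tilde A+8\pi\tilde{\mathfrak a}|\psi|^2\big)\psi+\bar\psi\int\tilde VSr\,dy+s,\qquad\psi_0=\varphi_0,\qquad F=S(\psi^2+r).\tag{15}$$
By (8), and since $\tilde{\mathfrak a}=\mathfrak a$ for $t\ge1/\nu$, the function $e^{iB}\varphi$ is an approximate solution. Lemma 3.1 shows that $\psi$ exists and that
$$|\psi-\varphi|_m\le C_m\Big(\nu^{-1}+\int(|r|_m+|s|_m)\,dt\Big),\qquad m\ge2.\tag{16}$$
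Differentiating (15) gives $|\partial_t^{j+1}\psi|_m\le C\nu^j$, so $\psi,F=\mathcal O(1)$. The same two arguments show that changing $(r,s)$ by $\mathcal O(\varepsilon')$ changes $(\psi,F)$ by $\mathcal O(\varepsilon')$.

Now put
$$r'=\psi(X+\ell y/2)\psi(X-\ell y/2)-\psi(X)^2+\mathcal Rg,\qquad s'=G\bar\psi-\bar\psi\int g\,dy .$$
Since $F=\psi^2+r-\mu\mathcal Gg$, equation (10) gives $e_1=r'-r$ and $e_2=s'-s$.

A difference of translates by $O(\ell)$ gains a factor $\ell$, and $\mathcal R$ gains $\sqrt\nu/N$. So the map $(r,s)\mapsto(r',s')$ takes values of order $\mathcal O(\varepsilon)$, and it improves differences from $\mathcal O(\varepsilon')$ to $\mathcal O(\varepsilon\varepsilon')$. Starting from $(0,0)$, a fixed number of iterations yields $e_1,e_2=\mathcal O(N^{-1})$.

By Lemma 4.1(a), each iterate satisfies $\int(|r|_m+|s|_m)\,dt\le C(\ell+\sqrt\omega/N)$. Inserting this into (16) gives the last bound. ∎

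From now on $\psi,F,g,G,k$ are the functions of this lemma.

## 5 Control of the Remaining Excitations

### 5.1 The generator

Let
$$\mathcal B=\tfrac12\iint\big(k\,a_x^*a_{x'}^*-\text{h.c.}\big),\qquad\mathcal U_t=e^{\sqrt N(a^*(\psi_t)-a(\psi_t))}e^{\mathcal B_t}.$$
Then $\mathcal U^*a_x\mathcal U=\sqrt N\psi(x)+c_x$, where $c_x=a_x+d_x$ and
$$d_x=\int\big((\mathrm{ch}-1)(x,x')a_{x'}+\mathrm{sh}(x,x')a^*_{x'}\big)dx',\qquad\mathrm{ch}=\sum_{n\ge0}\frac{(k\bar k)^n}{(2n)!},\quad\mathrm{sh}=\sum_{n\ge0}\frac{(k\bar k)^nk}{(2n+1)!}.$$
Both $\mathrm{ch}-1$ and $\mathrm{sh}$ have the form $kO$ with $\|O\|_{op}\le C$.

Give the set $\Omega=\{|x-x'|\le R\ell\}$ the measure $(N\ell^3)^{-1}dx\,dx'$, whose marginals are $CN^{-1}dx$. Define the map $\mathcal P$ from $\mathcal F$ to $L^2(\Omega)\otimes\mathcal F$ by $(\mathcal P\xi)(x,x')=a_xa_{x'}\xi$. On $n$-particle vectors, using Hardy's inequality for the second bound,
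$$\|\mathcal P\xi\|\le nN\|\xi\|,\qquad\|\mathcal P\xi\|^2\le Cn\,\|\mathcal K^{1/2}\xi\|^2.\tag{17}$$
The Hamiltonian with regularized fields is $\tilde H=\mathcal K+d\Gamma(\tilde A)+\frac12\mathcal P^*\tilde V\mathcal P$.

**Lemma 5.1.** Up to a real function of time, $\mathcal U^*(\tilde H-i\partial_t)\mathcal U=\mathcal L-i\partial_t$, where
$$\mathcal L=\mathcal K+\tfrac12(\mathcal P+\mathcal C)^*\tilde V(\mathcal P+\mathcal C)+\mathcal Q .$$
For $t\le0$ we have $\mathcal L=\mathcal K$. The operator $\mathcal Q$ is symmetric, and $\mathcal C,\mathcal Q$ change the particle number by at most two. On normalized $n$-particle vectors with $n\le2M$,
$$\|\partial_t^j\mathcal C\,\xi\|\le C_j\nu^j(n+n_0)^{1/2},\qquad\|\partial_t^j\mathcal Q\,\xi\|\le C_j\nu^j(n+n_0).$$

*Proof.* We discard scalars throughout. Put $\mathcal J_0=\frac12\iint Ga^*_xa^*_{x'}+\text{h.c.}$ and $\mathcal J_s=e^{-s\mathcal B}\mathcal J_0e^{s\mathcal B}$. The equation for $k$ says that $[\mathcal K-i\partial_t,\mathcal B]=-\mathcal J_0$. Hence
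$$e^{-\mathcal B}(\mathcal K-i\partial_t)e^{\mathcal B}=\mathcal K-i\partial_t-\int_0^1\mathcal J_s\,ds .$$

The transformed interaction is $\frac12\int_\Omega\tilde VZ^*Z$ with $Z=(\sqrt N\psi(x)+c_x)(\sqrt N\psi(x')+c_{x'})$. Write $Z=NF+a_xa_{x'}+\mathcal C_{xx'}$, where
$$\mathcal C_{xx'}=Ne_1+\sqrt N\big(\psi(x)c_{x'}+\psi(x')c_x\big)+d_xa_{x'}+d_{x'}a_x+d_xd_{x'}+(\mathrm{sh}-k)(x,x').$$
Since $\tilde VF=g$, the cross terms with $NF$ equal $\mathcal J_1+\sqrt N\big(\int(G\bar\psi)(x)c_x^*\,dx+\text{h.c.}\big)$. This proves the formula for $\mathcal L$, with $\mathcal Q$ the normal ordered form of
$$\int_0^1(\mathcal J_1-\mathcal J_s)\,ds+\int\tilde Ac_x^*c_x+\sqrt N\Big(\int e_2c_x^*+\text{h.c.}\Big).$$

All quadratic terms in $\mathcal Q$ have kernels of bounded operator norm. The term $\mathcal J_0$ cancels. Every remaining kernel of $a^*a^*$ or $aa$ contains $G\bar k$ or $\tilde Ak$, or a conjugate or adjoint of these, as a factor. By Lemma 4.1(c) its Hilbert–Schmidt norm is at most $C\sqrt{n_0}$. So (6) bounds $\mathcal Q$.

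Next, (6) and Lemma 4.1 give
$$\int|\psi|^2\|c_x\xi\|^2dx\le C(n+n_0),\quad\sup_x\|d_x\xi\|^2\le Cn_0(n+1),\quad\int\|d_x\xi\|^2dx\le C(n+\|k\|^2).$$
The first bound also holds for translates of $\psi$. Moreover $|(\mathrm{sh}-k)(x,x')|\le C\|k_x\|\|k_{x'}\|$. Therefore
$$\|\mathcal C\xi\|^2\le C\big(n+n_0+N^{-1}n_0(n+2)(n+\|k\|^2)\big).\tag{18}$$
This suffices because $n_0(M+\sqrt\omega)\le N$.

Finally, $\nu^{-j}\partial_t^jk$ is the pair function of $\nu^{-j}\partial_t^jg=\mathcal O(1)$. By the Leibniz rule, Lemma 4.1 and (12), each time derivative costs a factor $C\nu$ in all these bounds. ∎

We multiply $\tilde V,\mathcal C,\mathcal Q$ by a fixed smooth nonnegative function of $t$ that equals $1$ on $[-1,T]$ and is supported in $(-2,T')$. They are then defined on all of $\mathbb R$, with the same bounds.

### 5.2 Controlling the interaction

In Sections 5.2 and 5.3, functions of time are measured in $L^2(\mathbb R;\mathcal F)$. Put
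$$D=-i\partial_t,\qquad\Pi=\mathbb 1(\mathcal N\le M)\,\mathbb 1(|D|\le\Lambda/2),$$
and split $u=u_<+u_>$ with $u_>=\mathbb 1(\mathcal K>\Lambda)u$.

**Lemma 5.2.** Let $\lambda\ge1$, and let $u=\Pi u$ lie in the domain of $\mathcal K$ and solve
$$\Pi\big(D+\mathcal K-i\lambda+\tfrac12\mathcal P^*\tilde V\mathcal P\big)u=\Pi\big(f_1+\mathcal P^*f_2+\mathcal P^*\tilde Vf_3\big).$$
Then, with $C$ independent of $\lambda$,
$$\|\tilde V^{1/2}\mathcal Pu\|+M^{-1/2}\|\mathcal Pu\|+\|\mathcal K^{1/2}u_>\|\le C\big(M^{-2}\|f_1\|+M^{1/2}\|f_2\|+\|f_3\|\big).$$

*Proof.* On $n$ particles, $\mathcal P$ has the same norm as multiplication by
$$\big(n(n-1)/N\ell^3\big)^{1/2}\,\mathbb 1(|x_1-x_2|\le R\ell).$$
Fix the momenta $p_1+p_2,p_3,\dots,p_n$. The condition $m\le\mathcal K<m+1$ confines $p_1-p_2$ to a shell of volume at most $C\sqrt{m+1}$. A Hilbert–Schmidt bound in the relative coordinate thus gives, for $n\le M$,
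$$\|\mathcal P\,\mathbb 1(m\le\mathcal K<m+1)\|_{op}^2\le CM^2\sqrt{m+1}/N.\tag{19}$$
Take the Fourier transform in time and sum over $m\le\Lambda$. This yields
$$\big\|\mathcal P\,\Pi\,\mathbb 1(\mathcal K\le\Lambda)\,|D+\mathcal K-i\lambda|^{-1/2}\big\|_{op}^2\le CM^2\frac{\sqrt\Lambda}N\ln N\le M^{-4}.\tag{20}$$
Inverting $D+\mathcal K-i\lambda$ in the equation, we obtain
$$\|\mathcal Pu_<\|\le M^{-2}\|f_1\|+CM^{-4}\big(\|f_2\|+\|f_3\|+\|\tilde V^{1/2}\mathcal Pu\|\big).$$

Now take the real part of the scalar product of the equation with $u_>$. On this part $D+\mathcal K\ge\mathcal K/2\ge\Lambda/2$. Using $\tilde V\ge0$ and (17), we find
$$\|\mathcal K^{1/2}u_>\|+\|\tilde V^{1/2}\mathcal Pu_>\|\le C\big(\Lambda^{-1/2}\|f_1\|+M^{1/2}\|f_2\|+\|f_3\|+\|\mathcal Pu_<\|\big).$$
Combine the two inequalities and absorb $CM^{-4}\|\tilde V^{1/2}\mathcal Pu\|$. The bound on $\mathcal Pu_>$ follows from (17). ∎

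### 5.3 An approximate solution with few excitations

**Proposition 5.3.** Let $\xi_0\in\mathcal F$ be normalized, with at most $n_0$ particles and $\|\mathcal K^j\xi_0\|\le C_j\nu^j$ for all $j$. Then there is $\zeta_t$ with at most $M$ particles such that
$$\|\zeta_0-\xi_0\|+\int_0^T\|(i\partial_t-\mathcal L)\zeta_t\|\,dt\le CN^{-2},\qquad\int_0^T\|\mathcal K^{1/2}\zeta_t\|^2dt\le CN^2 .$$
In particular $\|\zeta_t\|\le2$ on $[0,T]$.

*Proof.* Fix an integer $j\ge10/\eta$. For a constant $\lambda\ge1$ to be chosen, let
$$f(t)=-i\theta'(t+2)e^{-\lambda t}e^{-it\mathcal K}\xi_0 .$$
On the range of $\Pi$, the operator $\Pi(D+\mathcal L)\Pi$ is a bounded symmetric perturbation of $\mathcal K$. So there is a unique $u=\Pi u$ with
$$\Pi(D+\mathcal L-i\lambda)u=\Pi f,\tag{21}$$
and $\|u\|\le\|f\|$. This is the equation of Lemma 5.2 with
$$f_1=f-\tfrac12\mathcal C^*\tilde V(\mathcal P+\mathcal C)u-\mathcal Qu,\qquad f_2=0,\qquad f_3=-\tfrac12\mathcal Cu .$$

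*Step 1: particle number.* Put $\mathsf n=\mathcal N+n_0$ and $Y=\|\tilde V^{1/2}\mathcal P\mathsf n^{j-1/2}u\|$. The operator on the left in Lemma 5.2 commutes with $\mathsf n$, so we may apply that lemma to $\mathsf n^{j-1/2}u$. With Lemma 5.1 this gives
$$Y\le CM^{-2}\big(\|\mathsf n^jf\|+M^{1/2}Y+M^{1/2}\|\mathsf n^ju\|\big)+C\|\mathsf n^ju\| .$$
Hence $Y\le C(\|\mathsf n^jf\|+\|\mathsf n^ju\|)$.

Next take the imaginary part of the scalar product of (21) with $\mathsf n^{2j}u$. Only matrix elements of $\mathcal L$ between sectors with $0<|n-n'|\le4$ contribute. For these, the weights differ by at most $C(n+n_0)^{2j-1}$, and
$$|\langle u_n,\mathcal Lu_{n'}\rangle|\le C(n+n_0)^{1/2}\big(\|\tilde V^{1/2}\mathcal Pu_n\|\|u_{n'}\|+\|u_n\|\|\tilde V^{1/2}\mathcal Pu_{n'}\|\big)+C(n+n_0)\|u_n\|\|u_{n'}\| .$$
It follows that
$$\lambda\|\mathsf n^ju\|^2\le C\big(\|\mathsf n^jf\|+Y+\|\mathsf n^ju\|\big)\|\mathsf n^ju\| ,$$
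where $C$ depends on $j$ but not on $\lambda$ or $N$. Fix $\lambda$ large. Then $\|\mathsf n^ju\|\le Cn_0^j$, and so
$$\|\mathbb 1(\mathcal N>M-4)u\|\le Cn_0^{-j}.\tag{22}$$

*Step 2: time frequency.* Suppose $w=\Pi w$ solves (21) with $f$ replaced by $h+\mathcal P^*h'$, and put $\sigma=\|h\|+\|h'\|$. Lemmas 5.1 and 5.2 give
$$\|\mathcal Pw\|+\|\mathcal K^{1/2}w_>\|\le CM(\sigma+\|w\|).$$
The imaginary part of the scalar product with $w$ gives $\|w\|^2\le\sigma(\|w\|+\|\mathcal Pw\|)$. Together,
$$\|w\|+\|\mathcal Pw\|+\|\mathcal K^{1/2}w_>\|\le CM^2\sigma.\tag{23}$$

By Lemma 5.1, $\big(\partial_t^l(\mathcal L-\mathcal K)\big)w$ has the form $h+\mathcal P^*h'$ with $\sigma\le C_lM\nu^l(\|w\|+\|\mathcal Pw\|)$. Also $\|\partial_t^lf\|\le C_l\nu^l$. Since $\partial_t$ is bounded on the range of $\Pi$, we may differentiate (21). Induction with (23) gives
$$\|\partial_t^lu\|+\|\mathcal P\partial_t^lu\|\le C_lM^2(M^3\nu)^l=C_lM^2(\Lambda/M)^l.\tag{24}$$

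*Step 3: removal of the cutoffs.* We have
$$(D+\mathcal L-i\lambda)u-f=(1-\Pi)\big((\mathcal L-\mathcal K)u-f\big).$$
On $\mathcal N\le M$ the operator $\mathcal L-\mathcal K$ has norm at most $CN^3$. By (22), the part of the right side with $\mathcal N>M$ has norm at most $CN^3n_0^{-j}$. By (24), the part with $|D|>\Lambda/2$ has norm at most $CN^3M^{2-j}$. Both are $O(N^{-2})$.

Set $\zeta=e^{\lambda t}u$, so that $(D+\mathcal L)\zeta=e^{\lambda t}(D+\mathcal L-i\lambda)u$. Since $f=0$ for $t\ge0$, the error bound on $[0,T]$ follows.

For $t\le0$, the function $\zeta_t-\theta(t+2)e^{-it\mathcal K}\xi_0$ solves the free equation with a source of $L^1$ norm $O(N^{-2})$. It tends to zero as $t\to-\infty$, because $u$ is bounded in $t$. Hence $\|\zeta_0-\xi_0\|\le CN^{-2}$.

Finally, $\|\mathcal K^{1/2}u\|\le C(\sqrt\Lambda+M^2)\le CN$ by (23). ∎

### 5.4 Proof of Theorem 2.2(a)

Put $e_0=1+\|\nabla_1\Psi_0\|^2$ and $\Theta^2=\pi_\eta+M^{38}e_0/N$.

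*Step 1: truncation of the initial state.* Let $q=q^{\varphi_0}$, $h=q(-\Delta)q$ and $\mathcal K_\perp=\sum_jh_j$. Every $(-\Delta)^l-h^l$ is bounded, because $\varphi_0$ is a Schwartz function. Also $\langle\Psi_0,\mathcal K_\perp\Psi_0\rangle\le CNe_0$. By Markov's inequality,
$$\Psi'=\mathbb 1\Big(\sum_jq_j\le n_0\Big)\,\mathbb 1(\mathcal K_\perp\le\nu/n_0)\,\Psi_0\qquad\text{satisfies}\qquad\|\Psi'-\Psi_0\|\le C\Theta .$$

*Step 2: replacing $V$ by $\tilde V$.* Let $w_{12}=(N\ell^3)^{-1}\mathbb 1(|x_1-x_2|\le R\ell)\le N^2$. Since $\|w_{12}^{1/2}(1-q_1)\|_{op}^2\le C/N$, we have
$$w_{13}\le C(N^{-1}+N^2q_3),\qquad w_{34}\le C(N^{-1}+N^2q_3q_4),\qquad w_{12}\le C(N^{-1}+q_1h_2).$$
The last bound uses Hardy's inequality. Both sides of the first two commute with $w_{12}$. By symmetry, each factor $q_3$ or $q_4$ gains $Cn_0/N$ in expectations in $\Psi'$. Therefore
$$\Big\|\sum_{j<k}w_{jk}\Psi'\Big\|^2\le C\big\langle N^2w_{12}^2+N^3w_{12}w_{13}+N^4w_{12}w_{34}\big\rangle\le CN^4n_0^2\langle w_{12}\rangle\le CN^3n_0^3e_0 .$$
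Moreover $\|\mathcal K_\perp\Psi'\|^2\le C\nu Ne_0$. So $\|H_t\Psi'\|^2\le CN^3n_0^3e_0$, with either $V$ or $\tilde V$.

During $[0,1/\nu]$ each of the two evolutions thus moves $\Psi'$ by at most $C\nu^{-1}(N^3n_0^3e_0)^{1/2}\le C\Theta$. Afterwards the two Hamiltonians agree.

*Step 3: norm approximation.* As in [14], write
$$\Psi'=\sum_{n\le n_0}\frac{a^*(\varphi_0)^{N-n}}{\sqrt{(N-n)!}}\chi_n,$$
where $\chi_n$ has $n$ particles, all orthogonal to $\varphi_0$. Put
$$\xi_0=\sum_{n\le n_0}\big(e^{-N}N^{N-n}/(N-n)!\big)^{-1/2}\chi_n .$$
Then $\mathbb 1(\mathcal N=N)\,\mathcal U_0\xi_0=\Psi'$, and $\|\xi_0\|\le CN^{1/4}$ by Stirling's formula. Each particle of $\chi_n$ lies in the spectral subspace $h\le\nu/n_0$, so $\|\mathcal K^l\xi_0\|\le C_l\nu^l\|\xi_0\|$.

Let $\zeta$ be given by Proposition 5.3, scaled by $\|\xi_0\|$, and put $\Phi_t=\mathbb 1(\mathcal N=N)\,\mathcal U_t\zeta_t$.

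We return from $\tilde A$ to $A$ by (8). The operator $\mathcal U^*d\Gamma(E)\mathcal U$ is the sum of four contributions:

- a real scalar;
- $d\Gamma(E)$;
- a linear term whose coefficient has norm at most $C\sqrt N/\nu$;
- normal ordered quadratic terms whose kernels have norm at most $C\|Ek\|\le CNn_0/\nu$, by Lemma 4.1(d).

Also $\|d\Gamma(E)\zeta\|\le C\nu^{-1}M(\|\zeta\|+\|\mathcal K^{1/2}\zeta\|)$. Hence, up to a phase, $e^{-id\Gamma(B)}\Phi$ solves the $N$-particle equation with fields $(\tilde V,A)$, with an error whose norm has time integral at most
$$CN^{1/4}\big(N^{-2}+NM^2/\nu\big)\le CN^{-1/2}.$$
On $N$ particles $\|d\Gamma(B)\|_{op}\le CN/\nu$. By unitarity and Steps 1 and 2, there is a real $\vartheta_t$ with
$$\|\Psi_t-e^{i\vartheta_t}\Phi_t\|\le C\Theta,\qquad\|\Phi_t\|\le2.\tag{25}$$

*Step 4: counting.* Let $J$ be an orthogonal projector on $L^2(\mathbb R^3)$ with $J\psi_t=0$, and let $\sigma=\|J\,\mathrm{sh}\|$. The operator $\mathcal U^*d\Gamma(J)\mathcal U-\sigma^2$ is quadratic and normal ordered. Its number preserving kernel is bounded, and its pair kernels have norm at most $C\sigma$. By (6),
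$$\|(d\Gamma(J)-\sigma^2)^l\Phi_t\|\le C_lN^{1/4}\big((1+\sigma)M\big)^l\qquad\text{for all }l .$$
So the component of $\Phi_t$ with $|d\Gamma(J)-\sigma^2|>(1+\sigma)M^2$ has norm $O(N^{-2})$. On the remaining spectral subspace $|d\Gamma(J)^{1/2}-\sigma|\le2M^2$. Moreover
$$\big|\sigma-\|Jk\|\big|\le\|\mathrm{sh}-k\|\le C\|k\bar k\|\le CM .$$
Together with (25) this gives
$$\Big|\,\|J_1\Psi_t\|-N^{-1/2}\|Jk_t\|\,\Big|\le C\Theta.\tag{26}$$

Take for $J$ the projector onto $\psi_t^\perp$. Then $\big|\|Jk\|-\|k\|\big|\le\|k\|_{op}\le C$, and $\|J-q^{\varphi_t}\|_{op}\le C(\ell+\sqrt\omega/N)$ by Lemma 4.2. Thus
$$\Big|\,\mathcal D(\Psi_t,\varphi_t)^{1/2}-N^{-1/2}\|k_t\|\,\Big|\le C\big(\Theta+\ell+\sqrt\omega/N\big).\tag{27}$$
Since $\|k_t\|^2\le C\sqrt\omega$ and $M^{38}\le N^\delta$, this proves (4). ∎

## 6 Generalizing to Rough Modulations and to General Data

### 6.1 Proof of Theorem 2.2(b)

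Put $\eta=\frac1{200}\min\{\beta,1-\beta\}$, $n_0=N^\eta$ and $M=n_0^2$. We do not regularize: $\tilde V=V$, $\tilde A=A$ and $B=0$. Now $\mathcal O(\varepsilon)$ means only $\sup_t|u|_m\le C_m\varepsilon$ for all $m$. Both $\sqrt\omega$ and $\sqrt\nu$ are replaced by $\ell^{-1}$, and all statements about time derivatives are dropped. Lemma 4.1(d) is not needed.

Three estimates need new proofs. Two of them use the trace inequality [1]
$$\int_{S^2}\Big|\int_{\mathbb B}e^{i\kappa e\cdot y}u(y)\,dy\Big|^2de\le C(1+\kappa)^{-2}\|u\|^2,\qquad\kappa\ge0.\tag{28}$$

*Lemma 4.1(a).* The free propagator in the relative coordinate, restricted to $|r|\le R\ell$, has norm at most $C\min\{1,\ell^3s^{-3/2}\}$. By (9), $k=\mathcal O(\ell^{-1})$ on close pairs. Hence $\mathcal Rg=\mathcal O(\mu)$, as required.

*Large momenta in Lemma 4.1(c).* Use the shell argument up to $|p|=N^2$. For $|p|\ge N^2$, expand $b$ in $\zeta$ in (13) and write $p=\zeta/2+\kappa e$. Apply (28) in $e$ and Plancherel's theorem in $\kappa^2$. For fixed $\zeta$, the squared $L^2(dp)$ norm is then at most
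$$C\sup_\kappa\frac\kappa{(1+\ell\kappa)^2}\int|\hat b(s,\zeta)|^2ds .$$
If $|\zeta|\le N^2$, then $\kappa\ge N^2/2$ and the supremum is bounded. Otherwise it is at most $\ell^{-1}\le|\zeta|$. So these momenta contribute $O(1)$ to $\|k_x\|$.

*Lemma 5.2.* Take $\Pi=\mathbb 1(\mathcal N\le M)$ and $u_<=u$. By (28), the left side of (19) is at most $CM^2\mu$ for every $m$. Sum this over the spectral intervals with $|D+\mathcal K|\le N^4$, and use (17) for the rest. We obtain
$$\big\|\mathcal P\,\Pi\,|D+\mathcal K-i\lambda|^{-1/2}\big\|_{op}^2\le CM^2\mu\ln N\le M^{-4},$$
which replaces (20). The lemma follows for $u$ in the domain of the selfadjoint operator $D+\mathcal K$.

Lemmas 4.2 and 5.1 now follow as before, since $n_0(M+\ell^{-1})\le N$. In Proposition 5.3 we omit Step 2, the hypothesis on $\mathcal K^j\xi_0$, and the conclusion about $\mathcal K^{1/2}\zeta$.

In Section 5.4 take $\Psi'=\mathbb 1(\sum_jq_j\le n_0)\Psi_0$, and omit Step 2 and the operator $E$. This gives (27) with $\Theta^2=\pi_\eta+M^4/N$ and with $\mu$ in place of $\sqrt\omega/N$. Since $\|k_t\|^2+M^4\le CN^\beta$, part (b) follows. ∎

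### 6.2 Proof of Theorem 2.2(c)

Here we use the energy method of [2]. By density we may assume $\Psi_0\in H^2$.

*The generator.* Take $\tilde V=V$, $\tilde A=A$, $\psi=\varphi$, $F=(S1)\varphi^2$ and $g=VF$. Replace the pair function in (9) by the instantaneous one,
$$k(x,x')=-\chi(r)\int\frac{g(X,y')}{8\pi|r-y'/N|}\,dy',\qquad r=x-x',$$
where $\chi\in C_c^\infty$ is even and equals $1$ near $0$.

Since $\mathcal G$ maps $L^2(\mathbb B)$ to $L^\infty$, the function $g$ is bounded in $y$. So $|k|+|r||\nabla_rk|\le C\langle X\rangle^{-4}|r|^{-1}$. The same holds for the derivatives of $k$ in $X$, and in $t$ up to order two. Consequently $\|k\|$, $\sup_x\|k_x\|$ and $\|\nabla_xk\|_{op}$ are bounded.

The residual $(-\Delta_x-\Delta_{x'}-i\partial_t)k+G$ and its time derivative are bounded in $L^2$. The errors $e_1,e_2$ and their time derivatives are $O(N^{-1})$. The proof of Lemma 5.1 therefore applies with $n_0=\nu=1$ and $j\le1$. The residual adds a quadratic term with Hilbert–Schmidt kernels to $\mathcal Q$. By (18), on $n$ particles $\mathcal C$ and $\partial_t\mathcal C$ have squared norm at most $C(1+n+n^2/N)$.

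*The Grønwall estimate.* Let $\Xi_t$ be a normalized solution of (1) in Fock space with at most $2N$ particles, and put $\xi=\mathcal U^*\Xi$. Since $\mathcal U\mathcal N\mathcal U^*\le C(\mathcal N+N)$ and $\mathcal Ua_x\xi$ has at most $2N+1$ particles,
$$\langle\mathcal N(\mathcal N-1)\rangle_\xi=\int\langle a_x\xi,\mathcal Na_x\xi\rangle\,dx\le CN\langle\mathcal N\rangle_\xi .$$
Put $Y=\|V^{1/2}(\mathcal P+\mathcal C)\xi\|^2+\langle\mathcal N+1\rangle_\xi$. For large $C_0$,
$$Y\le2\langle\mathcal L+C_0(\mathcal N+1)\rangle_\xi .$$
Cauchy–Schwarz and $|\partial_tV|\le CV$ give $|\langle\partial_t\mathcal L\rangle_\xi|+|\langle[\mathcal L,\mathcal N]\rangle_\xi|\le CY$. By Grønwall's lemma,
$$\langle d\Gamma(q^{\varphi_t})\rangle_{\Xi_t}\le C\langle\mathcal N+1\rangle_{\xi_t}\le C\langle\mathcal L_0+C_0(\mathcal N+1)\rangle_{\xi_0}.\tag{29}$$

*The initial value.* Let $|0\rangle$ be the vacuum. We have $\langle0|\mathcal L_0|0\rangle=O(1)$, $\|\nabla_x(\mathrm{sh}-k)\|\le C$ and $2\|\nabla_xk\|^2=N\langle\mathcal Gg,g\rangle+O(1)$. The interaction energy of $\mathcal U_0|0\rangle$ is $\frac N2\langle F,g\rangle+o(N)$. Since $F+\mathcal Gg=\varphi_0^2$, the total energy of $\mathcal U_0|0\rangle$ is $N\mathcal E^{GP}+o(N)$.

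Up to a scalar, $\mathcal L=\mathcal U^*H\mathcal U-i\mathcal U^*\partial_t\mathcal U$. Subtracting the vacuum expectation, we obtain
$$\langle\mathcal L_0\rangle_{\xi_0}\le\langle H_0\rangle_{\Xi_0}-N\mathcal E^{GP}+2\sqrt N\big|\langle a(\dot\varphi_0)\rangle_{\Xi_0}-\sqrt N\langle\dot\varphi_0,\varphi_0\rangle\big|+C\langle\mathcal N\rangle_{\xi_0}+o(N).\tag{30}$$

Fix an integer $m$. Put $\Psi^{(j)}=(a^*(\varphi_0)/\sqrt N)^j\Psi_0$ for $j\ge0$ and $\Psi^{(j)}=(a(\varphi_0)/\sqrt N)^{-j}\Psi_0$ for $j<0$. As $N\to\infty$, each $\Psi^{(j)}$ has norm $1+o(1)$ and depletion $o(1)$, and
$$N^{-1/2}a(\varphi_0)\Psi^{(j)}=\Psi^{(j-1)}+o(1).$$
Let $H'=H_0-d\Gamma(A_0)$. Commuting $a^\#(\varphi_0)$ through $\nabla a_x$ and $\mathcal P$ gives, on $n\le2N$ particles,
$$\|H'^{1/2}a^\#(\varphi_0)\Phi\|\le\sqrt{n+1}\,\|H'^{1/2}\Phi\|+C\|\Phi\| .$$
So the energy of $\Psi^{(j)}$ is at most $N\mathcal E^{GP}+o(N)$.

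Let $\Xi_0$ be the normalization of $\sum_{|j|<m}\cos(\pi j/2m)\Psi^{(j)}$. Then
$$N^{-1/2}\langle a(u)\rangle_{\Xi_0}\to\cos(\pi/2m)\langle u,\varphi_0\rangle\qquad\text{for every }u\in L^2 .$$
It follows that
$$\langle\mathcal N\rangle_{\xi_0}\le C\big(\langle\mathcal N\rangle_{\Xi_0}-2\sqrt N\,\mathrm{Re}\langle a(\varphi_0)\rangle_{\Xi_0}+N+1\big)\le CNm^{-2}+o(N).$$
By (30), the right side of (29) is also at most $CNm^{-2}+o(N)$.

The $N$-particle component of $\Xi_t$ is $(m^{-1/2}+o(1))\Psi_t$. Therefore $\limsup_N\sup_t\mathcal D(\Psi_t,\varphi_t)\le C/m$, with $C$ independent of $m$. Let $m\to\infty$. ∎

## 7 Proof of Theorem 2.3

We first average (3) in time; see [7] for results of this kind. Put
$$b_t=8\pi|\varphi_t^{\rm av}|^2\int_0^t(\mathfrak a_s-\mathfrak a^{(0)})\,ds .$$
Then $|b_t|_m\le C_m/\omega$, and $e^{-ib}\varphi^{\rm av}$ solves (3) up to an error of that size. By Lemma 3.1, $\varphi$ exists on $[0,T]$ and $|\varphi-\varphi^{\rm av}|_m\le C_m/\omega$.

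So (27) applies. Choose $\delta<\gamma/2$. The right side of (27) is then $o(\omega^{1/4}N^{-1/2})$, and (5) reduces to
$$\omega^{-1/2}\|k_t\|^2\to\Upsilon(t).$$

We use the identity in Lemma 4.1(b). By Lemmas 4.2 and 4.1(a), replacing $g$ there by $g^0=(\tilde VS1)\psi^2$ causes an error $O(\varepsilon\sqrt\omega)$.

Formula (11) gives $\|\mathcal Rg^0_\tau\|\le CN^{-1}(\sqrt\omega+\tau^{-1/2})$. Indeed, for $\tau\ge2/\nu$ the bracket is $O(\omega s)$ when $s\le\tau/2$, and for $\tau\le2/\nu$ we use Lemma 4.1(a).

Now fix $\tau>0$ and replace $s$ by $s/\omega$ in (11). We have $\ell^2\omega\to0$, and $\psi$ is uniformly Lipschitz in time and tends to $\varphi^{\rm av}$. Also $\int g^0dy=8\pi\tilde{\mathfrak a}\psi^2$. Dominated convergence gives
$$\frac N{\sqrt\omega}\mathcal Rg^0_\tau-(\varphi_\tau^{\rm av})^2\sum_mz_m\mathfrak a^{(m)}e^{-im\omega\tau}\to0\quad\text{in }L^2(\mathbb R^3\times\mathbb B),$$
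where
$$z_m=-8\pi i\int_0^\infty\frac{e^{ims}-1}{(8\pi is)^{3/2}}\,ds=\begin{cases}-i\sqrt{m/2},&m\ge0,\\ \sqrt{|m|/2},&m<0.\end{cases}$$
Take the scalar product with $g^0_\tau$ and integrate over $\tau$. The bound on $\mathcal Rg^0_\tau$ justifies passing to the limit. Products of different Fourier modes disappear by the Riemann–Lebesgue lemma. Thus
$$\omega^{-1/2}\|k_t\|^2\to16\pi\sum_m\mathrm{Im}\,\bar z_m\int_0^t\!\!\int|\mathfrak a^{(m)}|^2|\varphi_\tau^{\rm av}|^4\,dx\,d\tau=\Upsilon(t).$$
This proves (5).

For the kinetic energy, put $K=c_1\sqrt\omega$. Let $J$ project onto the functions that are orthogonal to $\psi_t$ and have Fourier support in $|p|\ge K$. By Lemma 4.1(b) and (d), for small $c_1$ and large $N$,
$$\|Jk_t\|^2\ge\|k_t\|^2-CK\ge\tfrac12\Upsilon(t)\sqrt\omega .$$
Now (26) gives $\|\nabla_1\Psi_t\|^2\ge K^2\|J_1\Psi_t\|^2\ge c\,\omega^{3/2}/N$. ∎

## References

1. S. Agmon, L. Hörmander, Asymptotic properties of solutions of differential equations with simple characteristics, *J. Analyse Math.* 30 (1976).
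2. N. Benedikter, G. de Oliveira, B. Schlein, Quantitative derivation of the Gross–Pitaevskii equation, *Comm. Pure Appl. Math.* 68 (2015); arXiv:1208.0373.
3. C. Brennecke, W. Kroschinsky, Derivation of the Gross–Pitaevskii dynamics through renormalized excitation number operators, arXiv:2407.10650.
4. C. Brennecke, B. Schlein, Gross–Pitaevskii dynamics for Bose–Einstein condensates, *Anal. PDE* 12 (2019).
5. C. Brennecke, B. Schlein, S. Schraven, Bose–Einstein condensation with optimal rate for trapped bosons in the Gross–Pitaevskii regime, *Math. Phys. Anal. Geom.* 25 (2022).
6. C. Caraci, J. Oldenburg, B. Schlein, Quantum fluctuations of many-body dynamics around the Gross–Pitaevskii equation, arXiv:2308.11687.
7. T. Cazenave, M. Scialom, A Schrödinger equation with time-oscillating nonlinearity, *Rev. Mat. Complut.* 23 (2010).
8. L. W. Clark, A. Gaj, L. Feng, C. Chin, Collective emission of matter-wave jets from driven Bose–Einstein condensates, *Nature* 551 (2017).
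9. L. Erdős, B. Schlein, H.-T. Yau, Derivation of the Gross–Pitaevskii equation for the dynamics of Bose–Einstein condensate, *Ann. of Math.* 172 (2010).
10. M. Grillakis, M. Machedon, D. Margetis, Second-order corrections to mean field evolution of weakly interacting bosons I, *Comm. Math. Phys.* 294 (2010).
11. J. S. Howland, Stationary scattering theory for time-dependent Hamiltonians, *Math. Ann.* 207 (1974).
12. T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966).
13. T. Köhler, K. Burnett, Microscopic quantum dynamics approach to the dilute condensed Bose gas, *Phys. Rev. A* 65 (2002).
14. M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, Bogoliubov spectrum of interacting Bose gases, *Comm. Pure Appl. Math.* 68 (2015).
15. P. Pickl, Derivation of the time dependent Gross–Pitaevskii equation with external fields, *Rev. Math. Phys.* 27 (2015); arXiv:1001.4894.
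16. I. Rodnianski, B. Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, *Comm. Math. Phys.* 291 (2009).
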